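# Spanners of temporal cliques: linear size with three hops, and the failure of the 2n − 3 bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every temporal clique on $n$ vertices has a set of $O(n)$ edges in which every vertex reaches every other by a temporal path of at most three edges. Both the order of the size and the number of hops are optimal. We also construct temporal cliques in which every spanner has at least $33n/16-O(1)$ edges. Hence the proposed bound $2n-3$ is false, even asymptotically. Finally, we lower the general upper bound from $7n$ to $4n$.

## 1. Introduction

A *temporal clique* is a complete graph with a real label $\lambda(e)$ on each edge. A walk is *temporal* if its labels are non-decreasing. A *spanner* is a set of edges that contains a temporal path from every vertex to every other vertex. It is a *$k$-spanner* if these paths can be chosen with at most $k$ edges.

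A labelling is *proper* if adjacent edges have different labels. In that case temporal paths are strictly increasing, so our results for proper labellings hold in the strict model too.

Csikós, Habib, Nguyen, Rabie and Viennot [1] studied the temporal cliques produced by agents crossing in a corridor. They showed that these cliques have spanners with $2n-3$ edges and paths of at most three edges. We determine how much of this holds for all temporal cliques. Linear size with three hops always holds, but the bound $2n-3$ does not.

### Previous results

General temporally connected graphs may need $\Omega(n^2)$ edges in any spanner [2]. For cliques, Casteigts, Peters and Schoeters [3] proved an $O(n\log n)$ bound. Motivated by experiments, they asked whether $O(n)$ edges, or even $2n-3$ edges, always suffice. Baligács [4] answered the first question with the bound $7n$, without bounding the number of hops. The known lower bounds have the form $2n-O(1)$. In particular, the gossip theorem [5] gives $2n-4$ for every proper labelling.

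Bilò, D'Angelo, Gualà, Leucci and Rossi [6] constructed $(2k-1)$-spanners of size $\widetilde O(kn^{1+1/k})$. They also showed that 2-spanners may need $\Omega(n^2)$ edges. Baligács, Bilò, Blažej, Dumas and Zych-Pawlewicz [7] obtained 3-spanners of size $n^{1+2/\sqrt{\ln n}}$ and asked whether linear size is possible. No linear bound was known for any constant number of hops.

### New results

**Theorem 1.** *Every temporal clique on $n$ vertices has a 3-spanner with at most $54n$ edges. It can be found in deterministic polynomial time.*

**Theorem 2.** *For every $n$ there is a properly labelled temporal clique on $n$ vertices in which every spanner has at least $\frac{33}{16}n-67$ edges.*

**Theorem 3.** *Every temporal clique on $n$ vertices has a spanner with at most $4n$ edges.*

Theorem 1 answers the question of [7]. Theorem 2 answers the $2n-3$ question negatively and also rules out $2n+o(n)$. Theorem 3 improves the bound of [4]. The three proofs are self-contained and independent of each other.

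### Conventions

Walks may repeat vertices and edges. Every temporal walk contains a temporal path with the same ends. For upper bounds we may assume that all labels are distinct, since a walk that is temporal after ties are broken was temporal before.

A *biclique* $(R,C)$ is a labelled complete bipartite graph. We call the vertices of $R$ *rows* and those of $C$ *columns*. In a biclique we only ask for walks from rows to columns. Reversing time and exchanging rows with columns is a symmetry of this problem.

## 2. Linear 3-spanners

The main step is to connect all rows to a constant fraction of the columns.

**Lemma 4.** *Let $(R,C)$ be a biclique with both sides nonempty. There are a set $D\subseteq C$ with $|D|\ge |C|/8$ and a set of at most $3|R|+3|D|$ edges that contains a temporal walk of length at most three from every row to every column of $D$.*

**Proof.** For a column $c$ and $0\le h\le |R|$, let $T_h(c)$ be the set of the $h$ rows whose edges to $c$ are latest. Put
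$$A_h(c)=\{d\in C:\ \lambda(rc)\le\lambda(rd)\text{ for some }r\in T_h(c)\}.$$
We have $A_0(c)=\emptyset$. If $c$ is the earliest neighbour of some row, then $A_{|R|}(c)=C$.

Let $h$ be the largest integer such that $|A_h(c)|\le |C|/2$ for every column $c$. Then $h<|R|$, and some column $q$ has $|A_{h+1}(q)|>|C|/2$. Put $D_1=A_{h+1}(q)$.

We choose sets $D\subseteq D_2\subseteq D_1$ and treat three types of pairs $(r,c)\in R\times D$. Each type costs at most $|R|+|D|$ edges. If $h=0$, only the first type occurs, and we take $D=D_1$.

*Type 1: $r\notin T_h(q)$.* Take all edges at $q$. For each $c\in D$, choose $p\in T_{h+1}(q)$ with $\lambda(pq)\le\lambda(pc)$, and take the edge $pc$. Since $r\notin T_h(q)$, we have $\lambda(rq)\le\lambda(pq)$. So $r,q,p,c$ is temporal.

*Type 2: $r\in T_h(c)$.* Every set $A_h(c)$ misses at least half of the columns. By averaging, there is a column $q'$ for which
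$$D_2=\{c\in D_1:\ q'\notin A_h(c)\}$$
has size at least $|D_1|/2$.

Take all edges at $q'$. For each $c\in D$, let $p$ be the row of $T_h(c)$ whose edge to $q'$ is latest, and take $pc$. Then $\lambda(rq')\le\lambda(pq')$. Also $\lambda(pq')<\lambda(pc)$, because $q'\notin A_h(c)$. So $r,q',p,c$ is temporal.

*Type 3: $r\in T_h(q)\setminus T_h(c)$.* Let $s=\lfloor |R|/h\rfloor\ge1$. In any family of $h$-element sets of rows, some row belongs to at least an $h/|R|$ fraction of the sets. Choosing rows greedily, we obtain a set $S$ of at most $s$ rows that meets $T_h(c)$ for all but a fraction
$$\left(1-\frac h{|R|}\right)^s\le\left(1-\frac1{s+1}\right)^s\le\frac12$$
of the columns $c\in D_2$. Let $D=\{c\in D_2:S\cap T_h(c)\ne\emptyset\}$. Then $|D|\ge|C|/8$.

For each $c\in D$, choose $p(c)\in S\cap T_h(c)$ and take the edge $p(c)c$. For each pair $(r,p)\in T_h(q)\times S$, consider the columns $d\in D$ with
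$$p(d)=p\quad\text{and}\quad\lambda(rd)\le\lambda(pd).$$
If there are any, choose the one that minimizes $\lambda(pd)$ and take $rd$. In total this uses at most $|D|+hs\le |D|+|R|$ edges.

Now let $(r,c)$ have type 3, and put $p=p(c)$. Since $p\in T_h(c)$ and $r\notin T_h(c)$, the column $c$ was a candidate for the pair $(r,p)$. The chosen column $d$ therefore satisfies $\lambda(rd)\le\lambda(pd)\le\lambda(pc)$. All three edges were taken, so $r,d,p,c$ is the required walk. ∎

**Proof of Theorem 1.** Consider a biclique, and assume by symmetry that $|R|\le|C|$. Lemma 4 serves the columns of $D$ with at most $3|R|+3|D|\le27|D|$ edges. Delete $D$ and repeat, always deleting from the larger side, until one side is empty. Altogether, at most $27(|R|+|C|)$ edges connect every row to every column within three hops.

For a clique on $V$, we use the reduction of Angrick et al. [8]. Let $R$ and $C$ be two copies of $V$. Give the edge between row $u$ and column $v$ the label $\lambda(uv)$ if $u\ne v$, and any label if $u=v$. Project the selected edges to the clique and discard loops. Temporal walks project to temporal walks that are no longer, so we obtain a 3-spanner with at most $54n$ edges. Every choice above can be made in polynomial time. ∎

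## 3. The lower bound

The construction perturbs the shifted matching graph of [8]. We split a spanner into an early part and a late part, each of which needs about $n$ edges. This idea comes from proofs of the gossip theorem [5]. We then show that the perturbations force linearly many further edges.

### 3.1 The construction

Let $N\ge4$. The clique $G_N$ has *rows* $x_i,y_i$ and *columns* $a_i,b_i$, with subscripts modulo $N$. For $0\le d<N$, set
$$\lambda(y_ia_{i+d})=3d,\qquad \lambda(x_ia_{i+d})=\lambda(y_ib_{i+d})=3d+1,\qquad \lambda(x_ib_{i+d})=3d+2,$$
with the following exceptions:
$$\lambda(x_ib_i)=0,\qquad \lambda(y_ib_i)=\lambda(x_{i+1}a_i)=3N.$$
Column–column edges get distinct negative labels. Row–row edges get distinct labels greater than $3N$.

Call the row–column edges *cross edges*. They occur in the following strictly increasing orders, so the labelling is proper.

| Vertex | Cross neighbours in time order |
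|---|---|
| $x_i$ | $b_i,\ a_i,\ a_{i+1},b_{i+1},\ \dots,\ a_{i-2},b_{i-2},\ b_{i-1},\ a_{i-1}$ |
| $y_i$ | $a_i,\ a_{i+1},b_{i+1},\ \dots,\ a_{i-1},b_{i-1},\ b_i$ |
| $a_i$ | $y_i,x_i,\ y_{i-1},x_{i-1},\ \dots,\ y_{i+1},x_{i+1}$ |
| $b_i$ | $x_i,\ y_{i-1},x_{i-1},\ \dots,\ y_{i+1},x_{i+1},\ y_i$ |

A temporal path from a row to a column uses only cross edges.

The edges $y_ia_i$ and $x_ib_i$ (label $0$) and the edges $y_ib_i$ and $x_{i+1}a_i$ (label $3N$) are *outer*. All other cross edges are *inner*. On a temporal path of cross edges, only the first edge can have label $0$, and only the last can have label $3N$.

The *span* of a cross edge is the number $d$ above, except that $y_ib_i$ has span $N$. At every vertex, spans are non-decreasing in time.

Given a temporal path of cross edges, assign to each of its vertices an integer *index*, congruent to its subscript modulo $N$. Do this so that, on each edge, the column index minus the row index equals the span. **Along the path, row indices are non-increasing and column indices are non-decreasing.** We also have three rules.

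- **(R1)** If two successive rows have the same index $i$, they are $y_i$ followed by $x_i$.
- **(R2)** If two successive columns have the same index $i$, the step between them has one of two forms. Either it is $b_i,r,a_i$ with $r\in\{x_i,x_{i+1}\}$, or it is $a_i,r,b_i$ with both edges inner.
- **(R3)** A path from a row of index $i$ to a column ends at an index in $[i,i+N-1]$, unless it is the single edge $y_ib_i$.

Rules (R1) and (R2) follow from the table, because equal indices mean equal spans. For (R3), a final index of at least $i+N$ forces all rows to have index $i$ and the last edge to be $y_ib_i$. By (R1), $y_i$ is then the only row.

### 3.2 Early and late edges

Let $H$ be a spanner of $G_N$. We will prove
$$|H|\ge \frac{33N-243}{4}.\tag{1}$$
We may assume $|H|\le9N$. By averaging, after a cyclic shift of the subscripts, the columns $a_N,b_N,a_1,b_1$ meet at most 18 cross edges of $H$ in total. Let $Z$ consist of these four columns and the rows adjacent to them in $H$. Thus $|Z|\le22$.

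From now on, take subscripts in $\{1,\dots,N\}$. An inner edge with row subscript $i$ and column subscript $j$ is *early* if $i\le j$, and *late* otherwise. Outer edges of label $0$ are early, and those of label $3N$ are late.

At every vertex, early edges precede late edges. So a temporal path of cross edges consists of an early part followed by a late part. Within each part, column subscripts are non-decreasing.

Let $P$ be the graph of the early inner edges of $H$, and $Q$ the graph of the late inner edges of $H$. Both are graphs on all $4N$ vertices.

For a fixed $i$, we abbreviate $x=x_i$, $y=y_i$, $a=a_i$, $b=b_i$ and $x'=x_{i+1}$.

**Lemma 5.** *For every $i$, the edges $ya$ and $x'a$ belong to $H$. For $2\le i\le N-1$:*

- **(D1)** *Either $xa\in P$, or both $xb\in H$ and $x'b\in Q$.*
- **(D2)** *If $xb\notin H$ or $yb\notin H$, then $a$ and $b$ have a common neighbour in $P$ or in $Q$.*
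- **(D3)** *If $yb\notin H$, then $x'b\in Q$. In any case, $x'$ has a $Q$-edge or $y$ has a $P$-edge.*
- **(D4)** *The row $x$ has a $P$-edge or the row $y$ has a $Q$-edge.*

**Proof.** All paths below are temporal paths in $H$.

By (R3), all columns on a path from $y$ to $a$ have index $i$. Its first edge has span $0$, so it is $ya$.

A path from $x'$, of index $i+1$, to $a$ ends at index $i+N$. Edges at $a$ have span at most $N-1$, so all rows of the path have index $i+1$. By (R1), the path is the edge $x'a$.

(D1) All columns on a path from $x$ to $a$ have index $i$. By (R2), the path is $x,a$ or $x,b,x',a$.

(D2) Consider a path from $x$ or $y$ to $b$ that is not a single edge. All its columns have index $i$, so it ends with $a,r,b$. These two edges are inner by (R2), and they are both early or both late.

(D3) A path from $x'$ to $b$ ends at index $i+N$, so its rows have index $i+1$ or $i$. If the last row has index $i$, the last edge is $yb$. By (R1), the path is therefore $x',b$ or $x',c,y,b$. In the first case $x'b\in Q$. In the second case the middle edge $yc$ is inner. If it is early, then $y$ has a $P$-edge. If it is late, then $c$ has subscript less than $i$, so $x'c\in Q$.

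(D4) A path from $y$ to $a_{i-1}$ ends at index $i+N-1$, so all its rows have index $i$. It is either the edge $ya_{i-1}\in Q$ or a path $y,c,x,a_{i-1}$. In the second case $xc$ is inner. If it is early, then $x$ has a $P$-edge. If it is late, then $c$ has subscript less than $i$, so $yc\in Q$. ∎

Call a vertex *$P$-rooted* if its component in $P$ meets $Z$. Define *$Q$-rooted* in the same way.

**Lemma 6.** *Each of the pairs $\{y,a\}$ and $\{x,b\}$ contains a $P$-rooted vertex. Each of the pairs $\{x',a\}$ and $\{y,b\}$ contains a $Q$-rooted vertex. Moreover, $x$ is $P$-rooted if $xb\notin H$, and $b$ is $Q$-rooted if $yb\notin H$.*

**Proof.** Take a temporal path in $H$ from any row to $a_1$. All its late edges meet columns of subscript 1, so its early part ends in $Z$. That part lies in $P$, apart from a possible first edge of label $0$. This gives the statements about $P$.

Take a temporal path in $H$ from $y_N$ to any column. All its early edges meet columns of subscript $N$, and $y_N\in Z$ by Lemma 5. So its late part starts in $Z$. That part lies in $Q$, apart from a possible last edge of label $3N$. This gives the statements about $Q$. ∎

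### 3.3 Weights

Order the columns by $a_1<b_1<a_2<\dots<b_N$.

In each component of $P$ that avoids $Z$, mark one vertex: the only vertex if the component is a singleton, and the *smallest* column otherwise. Let $p(v)=0$ if $v$ is marked, and $p(v)=1$ otherwise. Define $q(v)$ from $Q$ in the same way, but marking the *largest* column.

A component with $t$ vertices has at least $t-1$ edges. Hence
$$|P|+|Q|\ \ge\ \sum_v\bigl(p(v)+q(v)\bigr)-2|Z|.\tag{2}$$

The definition gives two properties.

- **(W1)** If $v$ is $P$-rooted, or is a row with a $P$-edge, then $p(v)=1$. The same holds for $Q$ and $q$.
- **(W2)** Let $c<c'$ be columns. If they have a common neighbour in $P$, then $p(c')=1$. If they have a common neighbour in $Q$, then $q(c)=1$.

For $2\le i\le N-1$, consider the four sums
$$p(y)+p(a),\qquad p(x)+p(b),\qquad q(x')+q(a),\qquad q(y)+q(b).$$
By Lemma 6, each of them equals 1 or 2. Let $F_i$ be the number that equal 2, so that the four sums total $4+F_i$.

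**Lemma 7.** *If $p(b_i)=1$ or $q(a_i)=1$, then $F_i\ge1$.*

**Proof.** Suppose $F_i=0$.

If $p(b)=1$, then $p(x)=0$, so $x$ has no $P$-edge. By (D1) and (D4), $x'b\in Q$ and $y$ has a $Q$-edge. Thus $q(x')=q(y)=1$, and so $q(a)=q(b)=0$. By Lemma 6, $x'$ is $Q$-rooted. Then its neighbour $b$ is $Q$-rooted, a contradiction.

If $q(a)=1$, then $q(x')=0$, so $x'$ has no $Q$-edge. By (D1) and (D3), $xa\in P$ and $y$ has a $P$-edge. Thus $p(x)=p(y)=1$, and so $p(a)=p(b)=0$. By Lemma 6, $x$ is $P$-rooted. Then its neighbour $a$ is $P$-rooted, a contradiction. ∎

**Lemma 8.** *For $2\le i\le N-2$, we have $F_i+F_{i+1}\ge1$.*

**Proof.** Suppose both terms are zero. By Lemma 7,
$$p(b_j)=q(a_j)=0\qquad\text{for }j=i,i+1.\tag{3}$$

Take a temporal path in $H$ from $y_i$ to $b_{i+1}$. Its columns have index $i$ or $i+1$. By (R2), (W2) and (3), it has no step $a_j,r,b_j$. Its first column is not $b_i$, since $y_ib_i$ has span $N$. Hence $b_i$ does not occur at all, and the path is
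$$y_i,b_{i+1}\qquad\text{or}\qquad y_i,a_i,r,b_{i+1}.$$

In the first case, $y_ib_{i+1}\in P$. So $p(y_i)=1$ and $p(a_i)=0$. By Lemma 6, $y_i$ is $P$-rooted. Then so is $b_{i+1}$, contradicting (3).

In the second case, the middle edge $ra_i$ is inner, so $r\ne x_{i+1}$.

- If $r=y_{i+1}$, then $ra_i\in Q$. So $q(y_{i+1})=1$ and $q(b_{i+1})=0$. By Lemma 6, $y_{i+1}$ is $Q$-rooted. Then so is $a_i$, contradicting (3).
- Otherwise the subscript of $r$ is not $i+1$. The edges $ra_i$ and $rb_{i+1}$ are then both in $P$ or both in $Q$. Now (W2) contradicts (3). ∎

### 3.4 The remaining edges

A spanner may replace some outer edges by row–row or column–column edges. To account for this, put
$$\beta_i=\begin{cases}\frac12&\text{if }x_ib_i\notin H,\\ 1&\text{otherwise,}\end{cases}\qquad
\gamma_i=\begin{cases}\frac12&\text{if }y_ib_i\notin H\text{ and }y_i\text{ has an inner edge in }H,\\ 1&\text{otherwise.}\end{cases}$$

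**Lemma 9.** *In $H$, the edges $x_ib_i$ and the column–column edges number at least $\sum_i\beta_i$. The edges $y_ib_i$ and the row–row edges number at least $\sum_i\gamma_i$.*

**Proof.** Consider a temporal path of cross edges from $b_i$, of index $i$, to $a_{i-1}$. It ends at an index of at least $i+N-1$. Its rows have index at most $i$, and its last edge has span at most $N-1$. So all its rows have index $i$, and its first edge is $x_ib_i$.

Thus, if $x_ib_i\notin H$, then $b_i$ meets a column–column edge of $H$. Each such edge has two ends, which proves the first claim.

Next consider a temporal path of cross edges from $x_i$, of index $i$, to $y_i$. By (R1), it ends at an index of at most $i-N$. Its columns have index at least $i$, so its last edge is $y_ib_i$.

Call $y_i$ *deficient* if $y_ib_i\notin H$. In that case, a temporal path in $H$ from $x_i$ to $y_i$ ends with a nonempty sequence of row–row edges. Let $r\ne y_i$ be the row where the row–row edges start. If $r$ is deficient too, then the path enters $r$ by a cross edge that is not its first edge, and this edge must be inner.

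Let $K$ be a component of the graph formed by all rows and the row–row edges of $H$. It has at least $|K|-1$ edges. It suffices to show that the values $\gamma_i$ of its deficient rows sum to at most $|K|-1$.

This is clear if $K$ contains a row that is not deficient. Otherwise, by the previous argument, for every member of $K$ some other member has an inner edge. So at least two members have $\gamma_i=\frac12$, and the bound follows. ∎

**Lemma 10.** *For $2\le i\le N-1$, we have $\beta_i+\gamma_i+F_i\ge 2+F_i/2$.*

**Proof.** This is clear if $\beta_i=\gamma_i=1$. Otherwise, (D2) and (W2) give $p(b)=1$ or $q(a)=1$. So $F_i\ge1$ by Lemma 7, which suffices if only one of $\beta_i,\gamma_i$ equals $\frac12$.

Suppose both equal $\frac12$. By (D1) and (D3), $xa\in P$ and $x'b\in Q$. By Lemma 6, $x$ is $P$-rooted and $b$ is $Q$-rooted. Hence
$$p(x)=p(a)=q(x')=q(b)=1.$$
Since $p(b)=1$ or $q(a)=1$, one of $p(x)+p(b)$ and $q(x')+q(a)$ equals 2. Since $y$ has an inner edge, one of $p(y)+p(a)$ and $q(y)+q(b)$ equals 2. So $F_i\ge2$, which suffices. ∎

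**Proof of Theorem 2.** The forced edges $y_ia_i$ and $x_{i+1}a_i$, the edges counted in (2), and the edges counted in Lemma 9 form disjoint sets. Using Lemma 10 and then Lemma 8,
$$
\begin{aligned}
|H|&\ge\sum_{i=2}^{N-1}\bigl(2+(4+F_i)+\beta_i+\gamma_i\bigr)-44\\
&\ge 8(N-2)+\frac12\sum_{i=2}^{N-1}F_i-44\\
&\ge 8(N-2)+\frac{N-3}{4}-44.
\end{aligned}
$$
This is (1).

The theorem is trivial for $n<16$. For $n\ge16$, let $N=\lfloor n/4\rfloor$ and add $n-4N$ copies of one vertex $v$ to $G_N$. Give the edges of each copy the labels of the corresponding edges of $v$, slightly perturbed. Give new labels to the edges among $v$ and its copies.

Identifying the copies with $v$ turns any spanner of this clique into a spanner of $G_N$ with no more edges. Since $N\ge(n-3)/4$, inequality (1) gives at least $\frac{33}{16}n-67$ edges. ∎

## 4. Spanners with 4n edges

### 4.1 Bicliques

In a biclique $(R,C)$ with both sides nonempty, the *first edge* of a row is its earliest edge, and the *last edge* of a column is its latest edge. Call these edges the *anchors*. Let $\operatorname{ex}(R,C)$ be the least number of edges of the biclique that must be added to the anchors so that every row reaches every column.

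The biclique is *row-matched* if the first edges of the rows go to distinct columns. It is *column-matched* if the last edges of the columns go to distinct rows. It is *matched* if both hold, in which case $|R|=|C|$.

We use dismounting [3, 8, 9]. Suppose the first edges of rows $r'$ and $r$ go to the same column $d$, and $r'd$ is the earlier one. Then the walk $r',d,r$ can be put in front of any temporal walk of the biclique that starts at $r$. We say that $r'$ *delegates* to $r$. Symmetrically, if two columns have their last edges at the same row, the column with the later edge delegates to the other. Delegation uses only anchors.

**Proposition 11.** *If $(R,C)$ is row-matched or column-matched, then $\operatorname{ex}(R,C)\le3(|R|+|C|)$.*

**Proof.** We use induction on $|R|+|C|$.

First suppose that the biclique is row-matched but not column-matched. Among the columns whose last edges go to the same row, keep the one with the earliest such edge, and let the others delegate to it. This leaves a column-matched biclique $(R,C')$ with $C'\subsetneq C$ and $|C'|\le|R|$.

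Each deleted column carried the first edge of at most one row. So $(R,C')$ has at most $\min(|C\setminus C'|,|R|)$ new anchors, and
$$\operatorname{ex}(R,C)\le\min\bigl(|C\setminus C'|,|R|\bigr)+\operatorname{ex}(R,C').\tag{4}$$
Induction gives the claim. The case of a biclique that is only column-matched is symmetric. Note that (4) also holds for a matched biclique, with $C'=C$.

It remains to treat a matched biclique with $|R|=|C|=k$. The case $k=1$ is trivial, so let $k\ge2$. The original anchors are free, and we may buy $6k$ further edges.

**The process.** Fix a column $q$, and put $R_0=R$ and $C_0=C$. Step $j\ge1$ produces a row-matched biclique $(R_j,C_j)$ with $q\notin C_j$ and $|R_j|=|C_j|=k-j$. It has three parts.

1. If $j=1$, put $C_1=C\setminus\{q\}$. If $j\ge2$, exactly two columns of $C_{j-1}\cup\{q\}$ have their last edges to $R_{j-1}$ at the same row, and one delegates to the other. If $q$ is the one that delegates, the process stops. Otherwise delete the delegating column to obtain $C_j$. Now the last edges from $C_j\cup\{q\}$ to $R_{j-1}$ form a perfect matching.
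2. Exactly one row of $R_{j-1}$ has lost its first edge. Buy its first edge to $C_j$. Now exactly two rows have their first edges at the same column. One delegates to the other and is deleted, giving $R_j$.
3. Exactly one column of $C_j\cup\{q\}$ has lost its last edge. Buy its last edge to $R_j$.

After step $j$ we have bought at most $2j$ edges, and we own all anchors of $(R_j,C_j)$. Let $\tau_j$ be the label of the last edge from $q$ to $R_j$.

During the process, first edges only get later and last edges only get earlier. So delegation walks can be concatenated, and the edges we own have the following properties. Walks with no edges are allowed.

- Every row of $R$ reaches some $r\in R_j$ no later than the first edge from $r$ to $C_j$.
- Every column of $C$ is reached in one of two ways: from some $c\in C_j$, starting no earlier than the last edge from $c$ to $R_j$; or from $q$, starting no earlier than $\tau_{j-1}$.

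**Good stages.** Put $W_0=\emptyset$. For $j\ge1$, let $W_j$ be the set of rows of $R_j$ whose edge to $q$ is earlier than all their edges to $C_j$. The original first edges of these rows go to distinct columns outside $C_j$. Therefore $|W_j|\le j$.

Call $j$ *good* if every $z\in W_j$ has a temporal path $z,c,r,q$ with $c\in C_j$ and $r\in R_j$. Such a row $r$ necessarily lies outside $W_j$. In particular, $0$ is good.

For good $j$, let $L_j$ consist of all edges from $q$ to $R_j\setminus W_j$, together with the first two edges of one such path for each $z\in W_j$. Then
$$|L_j|\le(k-j-|W_j|)+2|W_j|\le k.$$
Using $L_j$ and the delegation walks, every row of $R$ reaches $q$ by time $\tau_j$.

Run the process until, after some step $j\ge1$, one of the following three cases first occurs.

**Case A: $q$ delegates at the start of step $j+1$.** Then every column is reached from $C_j$ in the first of the two ways above. So it suffices to connect $R_j$ to $C_j$ within $(R_j,C_j)$. By induction, the total cost is at most $2j+6(k-j)\le6k$.

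In the other two cases $j-1$ is good, and we buy $L_{j-1}$. This connects all rows to all columns that are reached from $q$.

**Case B: $j=\lceil k/4\rceil$.** Apply induction to $(R_j,C_j)$. The total cost is at most
$$2j+k+6(k-j)=7k-4j\le6k.$$

**Case C: $j<k/4$ and $j$ is not good.** Choose $z\in W_j$ with no path of the required form. Put $U=R_j\setminus W_j$, $m=k-j$ and $w=|W_j|$. Since $U\subseteq R_{j-1}\setminus W_{j-1}$, we already own all edges from $q$ to $U$.

We connect $U$ to $C_j$ through stars at $z$ and $q$, adapting the extended stars of [4]. Buy the following edges, at most $3m-w$ in total, omitting any choice that has no candidate.

- Buy all edges from $z$ to $C_j$.
- For each $r\in U$, buy $rd$, where $d\in C_j$ minimizes $\lambda(zd)$ subject to $\lambda(rd)<\lambda(zd)$.
- For each $c\in C_j$, buy $pc$, where $p\in U$ maximizes $\lambda(pq)$ subject to $\lambda(pq)<\lambda(pc)$.

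Let $r\in U$ and $c\in C_j$. The path $z,c,r,q$ is not temporal, so $\lambda(rc)<\lambda(zc)$ or $\lambda(rq)<\lambda(rc)$. In the first case $r,d,z,c$ is temporal. In the second case $r,q,p,c$ is temporal.

Since $r\notin W_j$, either walk starts no earlier than the first edge from $r$ to $C_j$. It ends no later than the last edge from $c$ to $R_j$. So it can be concatenated with the delegation walks.

Finally, we connect $W_j$ to $C_j$ within the row-matched biclique $(W_j,C_j)$. We own the first edges of its rows, and we buy the $m$ last edges of its columns. By (4) and induction, $\operatorname{ex}(W_j,C_j)\le w+6w$. The total cost is at most
$$2j+k+(3m-w)+(m+7w)=5k-2j+6w\le5k+4j\le6k.\qquad∎$$

### 4.2 Cliques

**Proof of Theorem 3.** We use the reduction of Carnevale, Casteigts and Corsini [9], and include its proof. We argue by induction on $n$. The cases $n\le2$ are trivial.

Call a vertex $v$ *out-reducible* if some temporal path of at most two edges leads from $v$ to another vertex $u$ and ends with the earliest edge of $u$. Call $v$ *in-reducible* if some temporal path of at most two edges leads to $v$ from another vertex $u$ and starts with the latest edge of $u$.

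If $v$ has both properties, these two paths extend any spanner of the clique without $v$ to a spanner of the whole clique. They have at most four edges, so induction applies. Assume therefore that no vertex has both properties.

Let $C$ be the set of vertices that are the earliest neighbour of some vertex. Let $R$ be the set of vertices that are the latest neighbour of some vertex. Vertices of $C$ are out-reducible and vertices of $R$ are in-reducible, so $R\cap C=\emptyset$.

If two vertices have the same earliest neighbour, the one with the earlier edge is out-reducible. Hence the earliest-neighbour map injects $R$ into $C$. Symmetrically, the latest-neighbour map injects $C$ into $R$. Both maps are therefore bijections.

A vertex outside $R\cup C$ would share its earliest neighbour with a vertex of $R$, and so would be out-reducible. Symmetrically, it would be in-reducible. So there is no such vertex, and $(R,C)$ is a matched biclique with $|R|=|C|=n/2$.

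By Proposition 11, its at most $n$ anchors and at most $3n$ further edges connect every row to every column. Every column reaches some row along that row's first edge. Every row is reached from some column along that column's last edge. So these at most $4n$ edges form a spanner of the clique. ∎

## 5. Conclusion

Together with the quadratic lower bound of [6], Theorem 1 determines the worst-case size of a minimum $k$-spanner of a temporal clique for every $k$. It is $\Theta(n^2)$ for $k\le2$ and $\Theta(n)$ for $k\ge3$.

Without a bound on the number of hops, the worst-case size lies between $\frac{33}{16}n-67$ and $4n$. The exact leading constant remains open.
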